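\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf Galois groups for the trigonometric Gaudin model}
\author{Claude}
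\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the trigonometric and rational Gaudin models with generic twist, for any
simple Lie algebra and any finite-dimensional irreducible modules. Under an explicit
condition on the size of the chain, we prove that the Galois group of the spectrum on
a weight space is the full symmetric group.
\end{abstract}

\section{Introduction}

Higher Hamiltonians of the rational Gaudin model were constructed for every simple Lie
algebra $\g$ by Feigin, Frenkel and Reshetikhin~\cite{ffr}; a twist by a Cartan element
was added in \cite{fft} and \cite{r06}. Their trigonometric counterparts were found
explicitly for $\gl_N$ by Molev and Ragoucy~\cite{mr}, and were defined in all types by
Ilin, Kamnitzer and Rybnikov~\cite{ikr}. They act on a tensor product
$V=V_{\la_1}\otimes\dots\otimes V_{\la_n}$ of irreducible modules and commute with the
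quadratic Hamiltonians
\begin{equation}\label{trig}
\Hc_a=\theta^{(a)}+\sum_{b\ne a}r_{ab}(u_a/u_b),\qquad a=1,\dots,n.
\end{equation}
Here $r(x)$ is the trigonometric $r$-matrix, and the {\em twist} $\theta$ is a Cartan
element acting in the $a$-th factor. The eigenvalues are algebraic functions of the
$u_a$, which the Bethe ansatz expresses through solutions of a system of algebraic
equations. Whether this system splits into smaller ones, has hidden symmetries, or can
be solved by radicals is a question about a Galois group.

The problem of understanding this group was raised for the rational model by
Rybnikov~\cite{r18}. Most work on it concerns the subgroup coming from real parameters,
which is an image of the pure cactus group. This subgroup was described in terms of
crystals in \cite{r18} and \cite{w}, and for all $\g$ by Halacheva, Kamnitzer, Rybnikov
and Weekes~\cite{hkrw}; see \cite{kr} for the twisted and trigonometric models. It can
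be a proper subgroup, as an example of Saifullin quoted in \cite{r18} shows.

The results on the whole group known to us are in type $A$. For powers of the vector
representation, transitivity follows from \cite[Proposition~6.7]{mtv}, and Liao and
Rybnikov~\cite{lr} proved that the group contains the alternating group unless the
highest weight is a hook or is self-transpose. For $\sll_2$ and arbitrary spins,
transitivity corresponds to the irreducibility of Hurwitz spaces proved by Liu and
Osserman~\cite{lo}.

Our main result determines the Galois group for all simple Lie algebras and all highest
weights, provided that the twist is generic and the chain is large in an explicit
sense. The group is then the full symmetric group. Here is a special case. There is a
number $n_0$, depending only on $\g$, such that the result holds for $V_\la^{\otimes n}$
with any $\la\ne0$ and any $n\geqslant n_0$, on each weight space whose weight lies in
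$n-n_0$ times the weight polytope of $V_\la$. On such a space all eigenvalues are
branches of one algebraic function, none is expressible by radicals, and every higher
Hamiltonian is a polynomial in $\Hc_1$. We also obtain the Galois group of the untwisted
model with one large generic weight.

As usual since Harris~\cite{h}, we combine a transitivity statement with the existence
of a transposition. We label eigenvectors by crystals as in \cite{hkrw}, but use complex
loops. The main new point is that a distant site displaces the branch points of two
interacting sites by an amount proportional to its weight. This gives loops which move
one chosen eigenvector and fix another.

\section{Spectrum of the trigonometric Gaudin model}

Let $\g$ have rank $\ell$, Cartan subalgebra $\h$, simple roots $\al_j$ and fundamental
weights $\omega_j$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots
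and coroots. Identify $\h$ with $\h^*$ by a positive multiple of the Killing form, and
choose root vectors with $(e_\al,f_\al)=1$. If $\Om^0\in\h\otimes\h$ is dual to the
form, then
\[
\Om=\Om^0+\sum_{\al>0}(e_\al\otimes f_\al+f_\al\otimes e_\al),\qquad
r(x)=\frac{1+x}{1-x}\,\Om+\sum_{\al>0}(e_\al\otimes f_\al-f_\al\otimes e_\al).
\]
Along with \eqref{trig} we use the rational Hamiltonians with twist $\chi\in\h$,
\begin{equation}\label{rat}
H_a=\chi^{(a)}+\sum_{b\ne a}\frac{\Om_{ab}}{z_a-z_b}.
\end{equation}
Both families preserve each weight space $V[\mu]$. We assume that the dominant integral
weights $\la_a$ are nonzero and put
\[
L=\max_a\,\langle\la_a,2\rho^\vee\rangle,\qquad
\ka=\max_j\,\langle\omega_j,2\rho^\vee\rangle,\qquad
C=192\,\ell^{3}(8\ka)^{2\ell}.
\]
For a dominant weight $\mu$ of $V$ write
\[
\la_1+\dots+\la_n-\mu=\sum_j\be_j\al_j,\qquad q_j=\be_j+\langle\mu,\al_j^\vee\rangle,
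\]
so that $\be_j$ is the number of Bethe roots of colour $j$. Call $\mu$ and its Weyl
conjugates {\em admissible} if
\begin{equation}\label{adm}
\be_j\geqslant1\quad\text{and}\quad q_j\geqslant CL\qquad\text{for all }j.
\end{equation}
The first condition says that $\mu$ is interior to the weight polytope of $V$; otherwise
the model reduces to one for a Levi subalgebra. Section~\ref{sec:proof} is devoted to
the following theorem.

\begin{thm}\label{thm:main}
Let $\mu$ be admissible, $N=\dim V[\mu]$ and $1\leqslant a\leqslant n$. For all $\theta$
in a nonempty Zariski open subset of $\h$, the characteristic polynomial of $\Hc_a$ on
$V[\mu]$ is irreducible over $\CC(u_1,\dots,u_n)$ and its Galois group is $\Sym_N$. The
same holds for $H_a$ over $\CC(z_1,\dots,z_n)$, for all $\chi$ in a nonempty Zariski
open subset of $\h$.
\end{thm}

Condition \eqref{adm} is easy to check. First, the coefficients of the fundamental
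weights in the basis of simple roots are at least $1/(\ell+1)$. So if all $\la_a$ equal
$\la$ and $\mu$ lies in $n-n_0$ times the weight polytope of $V_\la$, then
$\be_j\geqslant n_0L/\big((\ell+1)\ka\big)$. The statement in the Introduction follows
with $n_0=(\ell+1)\ka C$. Second, we have
$2q_j\geqslant\sum_a\langle\la_a,\al_j^\vee\rangle$. If these sums are all at least
$2CL$, as happens for long chains of bounded regular weights, then every interior weight
is admissible.

We have not tried to optimize $C$, but some bound is necessary. Take $\ell\geqslant2$,
$V=\g\otimes\g$ and $\mu=0$, and let $\sigma$ be the Chevalley involution. The
composition of $\sigma\otimes\sigma$ with the flip is a nonscalar involution of $V[0]$
which commutes with $\Hc_1$ and $H_1$. Their characteristic polynomials are therefore
reducible.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We work with the rational model and pass to the trigonometric one at the end. First we
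recall the Gaudin algebra of \cite{fft}, \cite{r06}. Apply the homomorphism
\[
Xt^{-m}\mapsto\delta_{m1}(\chi,X)+\sum_a\frac{X^{(a)}}{(v-z_a)^m}
\]
to a complete set of homogeneous Segal--Sugawara vectors in
${\rm U}(t^{-1}\g[t^{-1}])$. The coefficients of the principal parts of the images at
$v=z_1,\dots,z_n$ generate a commutative algebra $\Ac_\chi(z)$ of operators on $V$. It
contains the $H_a$ and, for regular $\chi$, the diagonal copy of $\h$. For $n=1$ we
denote it by $\Ac_\chi$. The generators are polynomials in $\chi$ and the variables
$(z_a-z_b)^{-1}$. If the variables linking a set $I$ of sites to its complement are set
to zero, we get the generators of the two separate models. We call this
{\em decoupling}.

By a {\em block} we mean a sum of joint generalized eigenspaces of the generators. A
decomposition into blocks extends holomorphically to nearby values of the parameters, by
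means of spectral projectors. The spectrum is {\em simple} if all joint generalized
eigenspaces are lines.

Let $\h_+$ be the open real dominant chamber. Let $\Bc(\la)$ be the crystal of $V_\la$,
with the usual maps $\tilde e_j,\tilde f_j,\ve_j,\vp_j$ and $\wt$. Part~(a) of the next
proposition is due to \cite{ffry}. Parts~(b) and~(c) are due to \cite{hkrw}, where it is
shown that the limit algebra on the wall, generated by $\Ac_{\chi_0}$ and $\al_j$, has
simple spectrum.

\begin{prop}\label{prop:known}
{\rm(a)} For $\chi\in\h_+$ the algebra $\Ac_\chi$ has simple spectrum on $V_\la$.

{\rm(b)} Let $\chi_0$ be in the relative interior of the wall $(\al_j,\cdot)=0$ of
$\h_+$. Then $V_\la$ is the direct sum of the joint eigenspaces of $\Ac_{\chi_0}$. Each
of them is $\h$-stable and irreducible over the subalgebra $\sll_2$ of the root $\al_j$.
We call them $j$-strings.

{\rm(c)} The eigenlines of $\Ac_\chi$, $\chi\in\h_+$, are labelled by $\Bc(\la)$,
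continuously in $\chi$ and compatibly with weights. As $\chi\to\chi_0$ they tend to the
weight lines of the $j$-strings, on which $e_{\al_j}$ and $f_{\al_j}$ induce
$\tilde e_j$ and $\tilde f_j$.
\end{prop}

For a set $I$ of sites put $\Bc_I=\prod_{a\in I}\Bc(\la_a)$. Its elements will be called
{\em states}. Say that $z$ is {\em spread} if all distances $|z_a-z_b|$ are large; such
points form a connected set. By decoupling, for $\chi\in\h_+$ and spread $z$ the model
on $I$ has simple spectrum, with eigenlines labelled by $\Bc_I$. The loops in $z$ along
which the spectrum stays simple thus give a group $G_I(\chi)$ of permutations of
$\Bc_I$.

A morphism of complex algebraic varieties is a locally trivial fibration over a dense
Zariski open subset of its target~\cite{v}. We apply this to the sets of pairs
$(\chi,z)$ with simple spectrum, and get a subset $U\subset\h$ which serves for all $I$.
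The labels extend to a connected complex neighbourhood of $\h_+$, and its intersection
with $U$ is connected. Hence $G_I(\chi)$ is the same group $G_I$ for all
$\chi\in\h_+\cap U$. A small change of $\chi$ does not affect the permutation given by a
loop, so $G_I(\chi)\subset G_I$ for every $\chi\in\h_+$. By placing extra sites far away
we get $G_I\subset G_{I'}$ for $I\subset I'$, where $G_I$ fixes the extra coordinates.
We omit the subscript $I$ for the set of all sites.

From now on $\mu$ is dominant and admissible. Our aim is to show that $G$ induces all
permutations of the set $\Bc[\mu]$ of states of total weight $\mu$.

\paragraph{Reduction to $\sll_2$.}
For $\sll_2$ with standard basis $e,f,h$ and twist $h$, the Hamiltonians \eqref{rat} are
\[
K_a=h^{(a)}+\sum_{b\ne a}\frac{\varpi_{ab}}{w_a-w_b},\qquad
\varpi=e\otimes f+f\otimes e+\tfrac12\,h\otimes h.
\]
Fix $\al=\al_j$ and $\chi_0$ as in Proposition~\ref{prop:known}. In the model on $I$
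substitute
\begin{equation}\label{wall}
\chi=\chi_0+\ep\,\al,\qquad z_a=w_a/\ep .
\end{equation}
The generators become polynomials in $\ep$ and the $(w_a-w_b)^{-1}$. At $\ep=0$ their
joint eigenspaces are the tensor products $W$ of $j$-strings. Each $W$ therefore extends
to a block $W_\ep$.

\begin{lem}\label{lem:wall}
There are constants $c_a,c'_a$ such that the operator $\ep^{-1}(H_a-c_a)$ on $W_\ep$ is
holomorphic at $\ep=0$, with value $c'_a+\frac12(\al,\al)K_a$. Every loop in $w$, based
at a spread point, along which the $K_a$ have simple joint spectrum on each $W$ gives an
element of $G_I$. This element acts on the labels of each $W$ by the monodromy of the
$K_a$.
\end{lem}

\begin{proof}
Let $c_a$ be the scalar by which $\chi_0^{(a)}$ acts on $W$, and let $\Pi_\ep$ be the
projector onto $W_\ep$. The operator $(H_a-c_a)\Pi_\ep$ vanishes at $\ep=0$, and its
derivative $T$ there satisfies $T=\Pi_0T$. Since $\Pi_0(\chi_0^{(a)}-c_a)=0$, we get
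\[
T=\Pi_0\Big(\al^{(a)}+\sum_{b\ne a}\frac{\Om_{ab}}{w_a-w_b}\Big)\Pi_0 .
\]
The roots other than $\pm\al$ contribute zero, because they change the eigenvalue of
$\chi_0$. The part of $\Om^0$ orthogonal to $\al$ contributes a scalar. Absorbing this
scalar, which depends on $w$, into $c'_a$, we obtain the first claim.

For small $\ep>0$ the algebra $\Ac_\chi(z)$ thus has simple spectrum along the rescaled
loop, with the same monodromy as the $K_a$. The two labellings agree. Indeed, the
rescaled operators have simple spectrum near the point where $\ep$ and all
$(w_a-w_b)^{-1}$ vanish, and there Proposition~\ref{prop:known}(c) applies.
\end{proof}

Next consider two sites for $\sll_2$ and put $w=w_1-w_2$, so that
$wK_1=wh^{(1)}+\varpi$. Results like the following are known for other spectral curves
of Heun type; see \cite{egmp}, \cite{gn}. We give a direct proof by a recurrence for
moments.

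\begin{lem}\label{lem:curve}
On any weight space of a tensor product of two finite-dimensional irreducible
$\sll_2$-modules, the curve $\det(E-wh^{(1)}-\varpi)=0$ is smooth, irreducible and
unramified over $w=0$.
\end{lem}

\begin{proof}
Let the highest weights be $m,m'$ and the weight be $m+m'-2s$. Both $h^{(1)}$ and
$\varpi$ have distinct eigenvalues on this space. So the projective closure of the curve
is smooth at infinity, and is smooth and unramified over $w=0$. A smooth projective
plane curve is irreducible, so it remains to exclude singular points with $w\ne0$.

In an orthonormal weight basis, indexed by $\max(0,s-m')\leqslant k\leqslant\min(m,s)$,
the matrix $wh^{(1)}+\varpi-E$ is symmetric and tridiagonal. Its diagonal entries are
$D(k)$, and its entries between $k-1$ and $k$ are $\gamma_k\ne0$ with $\gamma_k^2=B(k)$,
where
\begin{align*}
D(k)&=w(m-2k)+\tfrac12(m-2k)(m'-2s+2k)-E,\\
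B(k)&=k(k-m-1)(k-s-1)(k+m'-s).
\end{align*}
At a point of the curve the kernel is spanned by one vector $v$, and the adjugate matrix
is a nonzero multiple of $vv^t$. So the point is singular only if
$\sum v_k^2=\sum k\,v_k^2=0$.

Extend $v$ by zero. Since $B$ vanishes at the first index and just after the last one,
the relation $\gamma_{k+1}v_{k+1}+D(k)v_k+\gamma_kv_{k-1}=0$ holds for all integers $k$.
Multiply it by $v_k$ and by $\gamma_{k+1}v_{k+1}-\gamma_kv_{k-1}$. With
$p_k=\gamma_kv_{k-1}v_k$ this gives
\begin{gather*}
p_{k+1}+p_k+D(k)v_k^2=0,\\
B(k+1)v_{k+1}^2-B(k)v_{k-1}^2+D(k)(p_{k+1}-p_k)=0 .
\end{gather*}
Given a polynomial $F$, define a polynomial $F^*$ by
$F^*(k)+F^*(k-1)=(FD)(k)-(FD)(k-1)$. Sum the first relation against $F^*(k)$ and the
second against $F(k)$, and add. The $p_k$ cancel and we get
\[
\sum_k\widehat F(k)\,v_k^2=0,\qquad
\widehat F(k)=F(k-1)B(k)-F(k+1)B(k+1)+F^*(k)D(k).
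\]
Put $\tau=m'-m-2s$. Then $B(k+\frac12)=k^4+\tau k^3+\dots$ and
$D(k)=-2k^2-(\tau+2w)k+\dots$, while $F^*$ and $\frac12(FD)'$ have the same two leading
terms. For $F=k^d$ we find
\begin{align*}
F(k-1)B(k)-F(k+1)B(k+1)&=-(2d+4)k^{d+3}-(2d+3)\tau k^{d+2}+\dots,\\
F^*(k)D(k)&=(2d+4)k^{d+3}+(2d+3)(\tau+2w)k^{d+2}+\dots .
\end{align*}
Hence $\widehat F$ has degree exactly $d+2$ when $w\ne0$. At a singular point all
moments $\sum k^dv_k^2$ would then vanish by induction, forcing $v=0$.
\end{proof}

\paragraph{Displacement of branch points.}
Return to arbitrary $\g$, and fix $\chi\in\h_+$ and a root $\al$. Put $z_1=z$ and
$z_2=0$. Let $P$ be a block of the two-site model at $z=\ze$. For $(z,\chi')$ near
$(\ze,\chi)$, let $F(E,z,\chi')$ be the characteristic polynomial of $H_1$ on $P$.
Assume that
\begin{itemize}
\item[(i)] the curve $F(E,z,\chi)=0$ has no singular points with $z=\ze$;
\item[(ii)] $F$ has a multiple root in $E$ only if $z\,(\al,\chi')=\ze\,(\al,\chi)$.
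\end{itemize}
Add further sites at $z_c=t_c/\ep$, where the $t_c$ are distinct and nonzero. By
decoupling, $P$ and a state $y$ of the new sites determine a block $(P,y)$ for small
$\ep$.

\begin{lem}\label{lem:shift}
If $z$ is near $\ze$ and $H_1$ has a multiple eigenvalue on the block $(P,y)$, then
\[
z=\ze\Big(1+\frac{\ep}{(\al,\chi)}\sum_c\frac{(\al,\wt y_c)}{t_c}\Big)+O(\ep^2).
\]
\end{lem}

\begin{proof}
Put $\eta=\sum_c t_c^{-1}\wt y_c$. If a projector $\Pi$ commutes with $H_1$ and both
depend on a parameter, then $\Pi\dot\Pi\Pi=0$. So the derivative of $\tr(\Pi H_1^k)$
equals $k\tr(\Pi H_1^{k-1}\dot H_1)$. In our case, at $\ep=0$ the projector is a tensor
product and $\dot H_1=-\sum_c\Om_{1c}/t_c$. Taking the trace over the new sites replaces
$\dot H_1$ by $-\eta^{(1)}$. This is also the derivative of $H_1$ in the two-site model
with twist $\chi-\ep\eta$. The characteristic polynomial of $H_1$ on $(P,y)$ is
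therefore
\begin{equation}\label{pert}
F(E,z,\chi-\ep\eta)+O(\ep^2).
\end{equation}

A multiple root of \eqref{pert} is close to a multiple root $E_0$ of $F(E,\ze,\chi)$,
and $\partial_zF\ne0$ at $E_0$ by (i). Near this point the zero sets of
$F(E,z,\chi-\ep\eta)$ and of \eqref{pert} are graphs $z=\psi$ and $z=\psi+\ep^2\psi_1$,
with $\psi,\psi_1$ holomorphic in $(E,\ep)$. By (ii), at each zero of $\partial_E\psi$
the function $\psi$ takes the value $\ze_\ep=\ze(\al,\chi)/(\al,\chi-\ep\eta)$. Hence
$(\psi-\ze_\ep)/\partial_E\psi$ is holomorphic in $E$. By the maximum principle it is
bounded on a small disc about $E_0$, uniformly in $\ep$. At a multiple root of
\eqref{pert} we have $\partial_E\psi=O(\ep^2)$, and so $z=\ze_\ep+O(\ep^2)$.
\end{proof}

A {\em $j$-move from $a$ to $b$}, where $a\ne b$, replaces the coordinates $x_a,x_b$ of
a state by $\tilde e_jx_a,\tilde f_jx_b$, provided both are defined. We say that $a$
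gives a {\em letter} $j$ to $b$. The inverse of a move is a move. Put
$h_j(p)=\langle\wt p,\al_j^\vee\rangle$.

\begin{prop}\label{prop:moves}
Let $x\to x'$ be a $j$-move from $a$ to $b$.

{\rm(a)} Some $g\in G_{\{a,b\}}$ takes $x$ to $x'$ and keeps each coordinate of every
state in its $j$-string.

{\rm(b)} Let $y$ be a state with $h_j(y_c)\ne h_j(x_c)$ for some $c\ne a,b$. Then some
$g\in G_{\{a,b,c\}}$ takes $x$ to $x'$ and fixes $y$.
\end{prop}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:wall} and~\ref{lem:curve}, since the monodromy of
an irreducible curve is transitive.

For (b), Lemma~\ref{lem:wall} lets us work in the $\sll_2$ model, with $w_a=w$, $w_b=0$
and $w_c=1/\ep$. The pairs $(x_a,x_b)$ and $(y_a,y_b)$ lie in weight spaces $P$ and $P'$
of products of two strings. Choose an annulus about $w=0$ whose interior contains the
branch points of the two corresponding curves, with a spread base point on its outer
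boundary. For small $\ep$, the eigenvalues of $K_a$ on the blocks $(P,x_c)$ and
$(P',y_c)$ form two branched covers of the annulus. As at $\ep=0$, the first cover has
transitive monodromy, and its monodromy around the inner boundary is trivial. So this
monodromy is generated by loops each of which encircles one branch point of the first
cover.

Condition (i) holds for $P$ and $P'$ by Lemma~\ref{lem:curve}, and (ii) holds by
homogeneity. By Lemma~\ref{lem:shift}, the branch points of the two covers near a point
$\ze\ne0$ have the form
\[
\ze\big(1+\tfrac12\ep\,h_j(x_c)\big)+O(\ep^2)\qquad\text{and}\qquad
\ze\big(1+\tfrac12\ep\,h_j(y_c)\big)+O(\ep^2).
\]
The covers thus have no common branch point for small $\ep\ne0$, and our loops act
trivially on the second one. They can be chosen to avoid the finitely many $w$ at which
the spectrum on some product of three strings is not simple. A suitable product of these
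loops gives $g$.
\end{proof}

\paragraph{Connecting states by moves.}
For $p\in\Bc(\la_a)$ write $\la_a-\wt p=\sum_jd_j(p)\al_j$. Then $\sum_jd_j(p)\leqslant L$
and $\vp_j(p)\leqslant L$. We will also need the inequalities
\begin{gather}
\vp_k(p)\leqslant\vp_k(\tilde f_jp)\leqslant\vp_k(p)+3\qquad(k\ne j),\label{mono}\\
\sum_jd_j(p)\leqslant\ka\sum_j\ve_j(p).\label{depth}
\end{gather}
The first follows from the path model~\cite{l}, where $\tilde f_j$ subtracts from a path
the root $\al_j$ times a nondecreasing function going from $0$ to $1$. For the second,
put $\nu=\sum_j\ve_j(p)\omega_j$. By the tensor product rule, $V_{\nu+\wt p}$ occurs in
$V_\nu\otimes V_{\la_a}$. Hence $V_{\la_a}$ occurs in $V_\nu^*\otimes V_{\nu+\wt p}$,
and comparing the heights of the highest weights gives \eqref{depth}.

For a state $x$, let $\vp_j(x)$, $\ve_j(x)$ and $d_j(x)$ denote the sums over all sites,
and let $x_A$ be the restriction to a set $A$ of sites. By \eqref{mono}, a move
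decreases each $\vp_j(x)$ by at most $3$. If $\vp_j(x)>mL$, then outside any given $m$
sites there is a site which can receive a letter $j$.

The next lemma is a standard rounding argument of Shapley--Folkman type.

\begin{lem}\label{lem:part}
Let $v_1,\dots,v_n\in[0,L]^d$ have sum $v$, and let $Q$ be a positive integer. There is
a partition $A_0,\dots,A_Q$ of the sites with $|A_0|\leqslant dQ$ and
$v(A_s)\leqslant v/Q$ for $s\geqslant1$, where $v(A)=\sum_{a\in A}v_a$. For a union $A$
of $m$ of the sets $A_1,\dots,A_Q$ we have, in each coordinate,
\[
mv/Q-dQL\leqslant v(A)\leqslant mv/Q\leqslant v(A\cup A_0).
\]
\end{lem}

\begin{proof}
The conditions $t_{as}\geqslant0$, $\sum_st_{as}=1$ and $\sum_at_{as}v_a=v/Q$ define a
nonempty polytope. A vertex has at most $n+dQ$ nonzero coordinates. Let
$A_s=\{a\mid t_{as}=1\}$ for this vertex, and let $A_0$ consist of the remaining sites.
The lower bounds follow by passing to complements.
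\end{proof}

Call $x\in\Bc[\mu]$ {\em rich} if $\vp_j(x)\geqslant(8\ka)^{-\ell}q_j$ for all $j$.

\begin{prop}\label{prop:conn}
The set $\Bc[\mu]$ contains a rich state, and any two of its elements are connected by
moves.
\end{prop}

\begin{proof}
First we connect any state to a rich one. Suppose that
$\vp_j(x)\geqslant(8\ka)^{-t}q_j$ for all $j$ in a set $J$ of $t<\ell$ colours; we begin
with $J=\varnothing$. Apply Lemma~\ref{lem:part} with $Q=4(8\ka)^t$ to the vectors
$(d_j(x_a),\vp_j(x_a))_j$, and put $A=A_1$. Let the sites of $A$ give letters from $J$
to the other sites until $\ve_j(x_A)=0$ for all $j\in J$. This is possible. Indeed, for
$j\in J$ at most $q_j/Q$ letters $j$ are given away, the value of $\vp_j$ on the
complement of $A$ starts from at least $3q_j/Q$, and by \eqref{mono} letters of other
colours do not decrease it.

The new state has $\vp_j(x)\geqslant2q_j/Q$ for $j\in J$. By \eqref{depth}, some
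$k\notin J$ satisfies
\[
\ka\,\ve_k(x_A)\geqslant d_k(x_A)\geqslant\be_k/Q-2\ell QL .
\]
Since $q_k\geqslant4\ell Q^2L$ by \eqref{adm}, and $\mu$ is dominant, we get
\[
\vp_k(x)=\langle\mu,\al_k^\vee\rangle+\ve_k(x)\geqslant
\frac1\ka\Big(\frac{q_k}{Q}-2\ell QL\Big)\geqslant(8\ka)^{-t-1}q_k .
\]
So we can add $k$ to $J$. After $\ell$ steps the state is rich.

Now let $x$ and $x'$ be rich. Put $M=2(8\ka)^\ell$, $Q=2\ell M$ and $\delta=4\ell QL$,
so that $q_j/Q\geqslant3\delta$ by \eqref{adm}. Apply Lemma~\ref{lem:part} to the
vectors $(d_j(x_a),\vp_j(x_a),d_j(x'_a),\vp_j(x'_a))_j$. Group the sets $A_s$ with
$s>Q/2$ into $\ell$ disjoint unions $R_j$ of $M$ sets each. In the same way group those
with $1\leqslant s\leqslant Q/2$ into unions $R'_j$. Both $\vp_j(x_{R_j})$ and
$\vp_j(x'_{R'_j})$ are at least
\[
2q_j/Q-\delta\geqslant\be_j/Q+2\delta .
\]
We will use $R_j$, and later $R'_j$, as a store for letters $j$. A site of the store
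receives only letters $j$ and returns only those it has received.

Raise all sites of $A_0$ to their highest elements, sending the letters to the stores.
For $s=1,\dots,Q$ in turn, raise the sites of $A_s$ in the same way, and then lower them
to $x'_{A_s}$ with letters from the stores. After step $Q/2$, transfer all stored
letters from $R_j$ to $R'_j$. After step $Q$, lower the sites of $A_0$ to $x'_{A_0}$.

By Lemma~\ref{lem:part}, raising $A_0,\dots,A_s$ supplies between $s\be_j/Q$ and
$s\be_j/Q+\delta$ letters $j$, while lowering $A_1,\dots,A_s$ uses between
$s\be_j/Q-\delta$ and $s\be_j/Q$ of them. The number of stored letters $j$ therefore
stays between $0$ and $\be_j/Q+2\delta$, so all the moves are possible. Since $x$ and
$x'$ have the same weight, the stores are empty at the end, and we arrive at $x'$.
\end{proof}

\paragraph{Construction of a transposition.}
We need to know that the weights of a single colour $i$ suffice to distinguish states,
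once the group is allowed to act. Call $x\in\Bc_I$ {\em $m$-good} if
$\vp_j(x)>\ell L+3m$ for all $j$, and there are distinct sites $a_j$, $j\ne i$, with
$\ve_j(x_{a_j})>0$. These sites will be called {\em witnesses}. If $m\geqslant1$ and
$a_j$ gives a letter $j$ to a site which is not a witness, then the new state is
$(m-1)$-good, with the recipient as the witness for $j$.

\begin{lem}\label{lem:sep}
Let $x,y\in\Bc_I$, where $x$ is $(2\ell+L)$-good. If $h_i((gx)_c)=h_i((gy)_c)$ for all
$g\in G_I$ and $c\in I$, then $x=y$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the $G_I$-orbit of the pair $(x,y)$. We prove the following claim by
induction on the distance $d$ from $i$ to $j$ in the Dynkin diagram: if
$(v,w)\in\mathcal O$ and $v$ is $2d$-good, then $h_j(v_c)=h_j(w_c)$ for all $c$. The
case $d=0$ is the hypothesis. For $d>0$ let $k$ be the neighbour of $j$ at distance
$d-1$.

Assume at first only that $v$ is $(2d-1)$-good, and that $h_j(v_c)\ne h_j(w_c)$ for some
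$c\ne a_j$. Let $v\to v'$ be a $j$-move from $a_j$ to a site other than $c$ and the
witnesses. Then $(v',w)\in\mathcal O$ by Proposition~\ref{prop:moves}(b). By induction,
both $v$ and $v'$ have the same values of $h_k$ as $w$. This is impossible, since
$\langle\al_j,\al_k^\vee\rangle\ne0$. So the values of $h_j$ agree away from the witness
$a_j$.

Now let $v$ be $2d$-good and $a=a_j$. Make a $j$-move from $a$ to a site which is not a
witness, using an element given by Proposition~\ref{prop:moves}(a). We get a pair
$(v',w')\in\mathcal O$ in which $\wt w'_a-\wt w_a$ is a multiple of $\al_j$. Comparing
the values of $h_k$, we see that it equals $\al_j$. As $a$ is no longer the witness for
$j$, the previous paragraph gives $h_j(v'_a)=h_j(w'_a)$. Hence $h_j(v_a)=h_j(w_a)$, and
the claim follows.

Thus $v$ and $w$ have equal weights at every site whenever $v$ is $2\ell$-good. Given
$c\in I$, raise $x_c$ to the highest element by at most $L$ moves, giving the letters to
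sites which are not witnesses. If $c=a_j$, begin with the letter $j$. All intermediate
states are $2\ell$-good. Realize these moves by Proposition~\ref{prop:moves}(a). Since
the weights agree at each step, $y_c$ is taken to the highest element by the same
sequence of operators $\tilde e_j$ as $x_c$. Therefore $x_c=y_c$.
\end{proof}

We now choose a convenient state. A rich state has $\vp_j\geqslant1536\,\ell^3L$ for all
$j$. In particular $n>\ell$, so two of the weights $\la_a$ are positive on a common
coroot $\al_i^\vee$. Number them $\la_1,\la_2$, and let $p_1,p_2$ be the highest
elements of their crystals.

Start from a rich state. Since all $\be_j\geqslant1$, there is a set $A$ of at most
$\ell+2$ sites which contains $1$ and $2$ and carries letters of every colour. Raise its
sites to their highest elements, giving the letters to sites outside $A$. Give the first
letter of each colour $j$ to a separate site $a_j$ which receives nothing afterwards.
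Then move a letter $i$ from $a_i$ to the site $1$. This takes at most $(\ell+2)L+1$
moves, so all $\vp_j$ remain greater than $1500\,\ell L$ and recipients always exist. We
obtain a state $x\in\Bc[\mu]$, and an $i$-move from it to a state $x'$, of the form
\[
x=(\tilde f_ip_1,\,p_2,\,\bar x),\qquad x'=(p_1,\,\tilde f_ip_2,\,\bar x).
\]
Here $\bar x$ is a $(2\ell+L)$-good state of the sites $I=\{3,\dots,n\}$. Note that
$\ve_j(x)>0$ for every $j$.

\begin{prop}\label{prop:transp}
Some element of $G$ acts on $\Bc[\mu]$ as the transposition of $x$ and $x'$.
\end{prop}

\begin{proof}
Put $\al=\al_i$, $z_1=z$, $z_2=0$ and $w=z(\al,\chi)/(\al,\al)$. The subspace $P$ of
weight $\la_1+\la_2-\al$ in $V_{\la_1}\otimes V_{\la_2}$ is two-dimensional. For every
$\chi$, the operator $zH_1$ on $P$ differs by a scalar from
$\frac12(\al,\al)(wh^{(1)}+\varpi)$. By Lemma~\ref{lem:curve}, its discriminant has a
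simple root $w_0\ne0$. Let $\ze$ be the corresponding value of $z$.

Take $\chi$ as in \eqref{wall} with small $\ep>0$. By Lemma~\ref{lem:wall}, near $z=\ze$
the space $V_{\la_1}\otimes V_{\la_2}$ is a sum of blocks $P'$ indexed by two
$i$-strings and a weight, and $P$ is one of them. Up to a change of coordinates, their
spectral curves are small perturbations of those in Lemma~\ref{lem:curve}. So they
satisfy (i), and their discriminants are not identically zero. Both properties persist
for nearby $\chi$. Write each discriminant as a power of $w-w_0$ times a function of
$(w,\chi)$ which does not vanish identically for $w=w_0$. Move $\chi$ slightly, into
$\h_+\cap U$, so that all these functions are nonzero at $(w_0,\chi)$. Now (ii) also
holds for all $P'$. We fix this $\chi$ and a small closed disc about $\ze$.

Let $Y$ be the connected set of points $z'=(z_3,\dots,z_n)$ for which all $|z_c|$ and
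$|z_c-z_{c'}|$ exceed a large constant. For $z$ in the disc and $z'\in Y$, the space $V$
is the sum of the blocks $(P',y)$ with $y\in\Bc_I$. Let $\Delta_{P',y}(z,z')$ be the
discriminant of $H_1$ on such a block. Each $\Delta_{P,y}$ has exactly one zero
$z=\ze_y(z')$ in the disc. This zero is simple and holomorphic in $z'$.

Let $(P',y)\ne(P,\bar x)$ have weight $\mu$. We claim that the identity
\begin{equation}\label{coinc}
\Delta_{P',y}\big(\ze_{\bar x}(z'),z'\big)=0,\qquad z'\in Y,
\end{equation}
is impossible. We have $y\ne\bar x$, because $P$ is the only block of its weight.
Represent any $g\in G_I$ by a loop in $z'$, and translate all coordinates $z_c$ by the
same large number. Along the translated loop the model is close to the decoupled one. So
the blocks, their discriminants and the zero $\ze_{\bar x}$ continue analytically along
it. Hence \eqref{coinc} implies the same identity with $g\bar x,gy$ in place of
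$\bar x,y$. Put $z_c=t_c/\ep$ and apply Lemma~\ref{lem:shift} to the blocks
$(P,g\bar x)$ and $(P',gy)$. We get
\[
\sum_{c\in I}\frac{h_i((g\bar x)_c)-h_i((gy)_c)}{t_c}=0
\]
for all distinct nonzero $t_c$. So all numerators vanish, for every $g$. This
contradicts Lemma~\ref{lem:sep}, and the claim is proved.

Fix a path in $z$ from the spread region to the boundary of the disc, along which the
two-site model has simple spectrum. Choose $z'\in Y$ so far out that the blocks persist
along this path. By the claim, we can also require that $\Delta_{P,\bar x}$ is the only
discriminant of weight $\mu$ vanishing at $\ze_{\bar x}(z')$. Follow the path, go once
around $\ze_{\bar x}(z')$ on a small circle and return, avoiding the finitely many
points where the spectrum is not simple. This loop exchanges the two eigenlines $x,x'$
of the block $(P,\bar x)$ and fixes all other eigenlines of weight $\mu$.
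\end{proof}

\paragraph{Completion of the proof.}
Call two elements of $\Bc[\mu]$ equivalent if they are equal or their transposition is
induced by $G$. This is a $G$-invariant equivalence relation. Let $X$ be the class of
$x$, and let $Z_j$ be the set of sites $c$ such that $h_j(v_c)$ is not constant for
$v\in X$. We first observe that
\begin{equation}\label{closed}
\text{$X$ is closed under $j$-moves from $a$ to $b$ whenever $Z_j\not\subset\{a,b\}$.}
\end{equation}
Indeed, let $v\to v'$ be such a move with $v\in X$, and let $c\in Z_j\setminus\{a,b\}$.
Some $y\in X$ has $h_j(y_c)\ne h_j(v_c)$. By Proposition~\ref{prop:moves}(b), an element
of $G$ takes $(v,y)$ to $(v',y)$. Hence $v'\in X$.

Suppose that $Z_j$ is nonempty. Then $|Z_j|\geqslant2$, as the total weight is fixed.
Choose a site $a$ with $\ve_j(x_a)>0$, a site $c\in Z_j\setminus\{a\}$, and two further
sites $b,b'$ which can receive a letter $j$ in the state $x$. By \eqref{closed}, the
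$j$-moves from $a$ to $b$ and to $b'$ take $x$ into $X$. Therefore $a,b,b'\in Z_k$ for
$k=j$ and for every neighbour $k$ of $j$.

Now $Z_i$ is nonempty by Proposition~\ref{prop:transp}, and the Dynkin diagram is
connected. So $|Z_j|\geqslant3$ for all $j$, and by \eqref{closed} the class $X$ is
closed under all moves. Proposition~\ref{prop:conn} gives $X=\Bc[\mu]$. Thus $G$ induces
all of $\Sym_N$.

Let $\chi\in\h_+\cap U$. As algebraic functions of $z$, the eigenvalues of $H_a$ on the
$N$ eigenlines are either pairwise distinct or all equal, by double transitivity. As $z$
spreads out, the eigenvalue labelled by $v$ tends to $(\chi,\wt v_a)$. This limit is not
constant in $v$, because in the state $x$ the site $a$ can give or receive some letter.
So the eigenvalues are distinct and their monodromy group is $\Sym_N$. This group is the
Galois group over $\CC(z_1,\dots,z_n)$. By \cite{v} it is the same for all $\chi$ in a
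nonempty Zariski open set, since $\h_+\cap U$ is Zariski dense. Conjugating by the Weyl
group removes the assumption that $\mu$ is dominant. This proves the theorem for $H_a$.

Finally, put $\theta=\chi'/\ep$ and $u_a=1-2\ep z_a$. Then $\ep\,\Hc_a$ tends to $H_a$
as $(\chi',\ep)\to(\chi,0)$. Choose finitely many loops in $z$ along which $H_a$ has
distinct eigenvalues and which generate $\Sym_N$. For small $\ep$ and all $\chi'$ near
$\chi$ they give the same permutations of the eigenvalues of $\Hc_a$. Hence the
monodromy group of $\Hc_a$ is $\Sym_N$ for $\theta$ in a nonempty open subset of $\h$,
and so by \cite{v} for $\theta$ in a nonempty Zariski open subset.
Theorem~\ref{thm:main} is proved.

\section{Higher Hamiltonians and the untwisted model}

Throughout this section $\mu$ is admissible and the twists are generic. The first
corollary applies in particular to the Hamiltonians of \cite{mr}, whose construction
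allows any diagonal twist.

\begin{cor}
Let $T$ be an operator on $V[\mu]$ which depends rationally on $u$ and commutes with
$\Hc_1$. Then $T$ is a polynomial in $\Hc_1$ with coefficients in $\CC(u)$. If $T$ is
not scalar, then its characteristic polynomial has Galois group $\Sym_N$, and none of
its eigenvalues $E_1,\dots,E_N$ is expressible by radicals over $\CC(u)$. In that case,
for $u$ outside a countable union of hypersurfaces, a relation $\sum_km_kE_k=0$ with
integer coefficients is possible only if $m_1=\dots=m_N$.
\end{cor}

\begin{proof}
The first statement holds because $\Hc_1$ has distinct eigenvalues. By double
transitivity, the $E_k$ are all equal or pairwise distinct. In the second case they
generate the splitting field of $\Hc_1$. The group $\Sym_N$ is not solvable, since the
state $x$ above admits at least four different moves and so $N\geqslant5$.

The linear relations which hold identically in $u$ form an $\Sym_N$-submodule of
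$\CC^N$. It does not contain $(1,-1,0,\dots,0)$, so it lies in the span of
$(1,\dots,1)$. Any other integer relation can hold only on a hypersurface.
\end{proof}

The eigenvalue of $\Hc_1$ on a Bethe vector is a rational function of $u$ and the Bethe
roots. So no solution of the Bethe equations which gives a nonzero vector of $V[\mu]$ is
expressible by radicals.

The whole group already appears when only the coupling constant varies.

\begin{cor}
For generic fixed $\chi$ and $z$, the characteristic polynomial of
\[
\chi^{(a)}+\gamma\sum_{b\ne a}\frac{\Om_{ab}}{z_a-z_b}
\]
on $V[\mu]$ has Galois group $\Sym_N$ over $\CC(\gamma)$.
\end{cor}

\begin{proof}
This operator is $H_a$ at the point $z/\gamma$, so its group over $\CC(z,\gamma)$ is
$\Sym_N$. At $\gamma=0$ the generators decouple and have simple spectrum. Hence the
eigenvalues lie in $\CC(z)[[\gamma]]$, and $\CC(z)$ is algebraically closed in their
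splitting field. The group is therefore still $\Sym_N$ over $\overline{\CC(z)}(\gamma)$.
By the Bertini--Noether theorem it is preserved by a generic specialization of $z$.
\end{proof}

We conclude with the untwisted rational model, for which the question of \cite{r18} was
posed. Add a site $z_0=0$ carrying $V_{\la_0}$ and put $\chi=0$. The Hamiltonians act on
the space $\mathcal M$ of singular vectors of weight $\la_0+\mu$ in $V_{\la_0}\otimes V$.

\begin{thm}
For all sufficiently dominant $\la_0$ outside a proper algebraic subset of $\h$, the
space $\mathcal M$ has dimension $N$ and the characteristic polynomial of $H_1$ on
$\mathcal M$ has Galois group $\Sym_N$ over $\CC(z_1,\dots,z_n)$.
\end{thm}

\begin{proof}
For sufficiently dominant $\la_0$, taking the coefficient of the highest vector of
$V_{\la_0}$ is an isomorphism $\mathcal M\to V[\mu]$. On singular vectors we have
$e_\al^{(0)}=-\sum_{b\geqslant1}e_\al^{(b)}$, so $\Om_{01}$ becomes
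\[
\la_0^{(1)}-\sum_{\al>0}\sum_{b\geqslant1}f_\al^{(1)}e_\al^{(b)}.
\]
Express the terms with $b=1$ through the Casimir element, and note that
$\sum_{b\geqslant1}\Om^0_{1b}=\mu^{(1)}$ on $V[\mu]$. This gives
\[
2z_1H_1=(2\la_0+2\rho+\mu)^{(1)}+\sum_{b\geqslant2}r_{1b}(z_b/z_1)-(\la_1,\la_1+2\rho).
\]
Up to an additive constant, this is $\Hc_1$ with $u_a=1/z_a$ and
$\theta=2\la_0+2\rho+\mu$. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

The untwisted model without a large generic weight is not covered by these arguments.

\end{document}
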